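\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Domains in which the Hopf lemma holds]{On the domains in which the Hopf lemma and intrinsic ultracontractivity hold for uniformly elliptic integro-differential operators}
\author{Claude}
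\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider operators of the Waldenfels type with a uniformly elliptic differential part, bounded measurable coefficients and an arbitrary L\'evy kernel. Among bounded domains $D\subset\R^d$ with thick complement, we characterize those in which all such operators satisfy the Hopf lemma with the principal eigenfunction as the lower bound. The condition is geometric: the distance to the boundary must be square summable along every sequence whose length in the distance ratio metric is controlled by the quasi-hyperbolic metric. It is also equivalent to the Morel--Oswald inequality with optimal weights, and to the boundedness of conditioned lifetimes. We characterize in the same terms the domains in which all these operators are uniformly conditionally ergodic, and those in which they are all intrinsically ultracontractive. In the plane the Hopf lemma holds in every bounded domain. The constants depend on the operator only through its ellipticity constant and the bounds on its coefficients, although the Harnack inequality fails in this class.
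\end{abstract}

\maketitle

\section{Introduction}

The Hopf lemma says that a positive supersolution of an elliptic equation cannot decay at the boundary faster than at one fixed rate. Let $D\subset\R^d$ be a bounded domain and $\delta(x):=\mathrm{dist}(x,D^c)$. If $D$ is smooth, the rate for the Laplacian is $\delta$. The inequality of Morel and Oswald, see \cite[Lemma 3.2]{BC}, makes this quantitative: if $-\Delta u=f\ge0$ in $D$ and $u=0$ on $\partial D$, then
\begin{equation}\label{MO0}
u(x)\ge a\,\delta(x)\int_Df\delta\,dy,\quad x\in D.
\end{equation}

This paper deals with non-smooth domains and with the operators of the \emph{Waldenfels type}
\begin{equation}\label{A}
\begin{split}
Au(x)={}&\frac12\Tr\big(\mathbf Q(x)\nabla^2u(x)\big)+b(x)\cdot\nabla u(x)\\
&+\int_{\R^d}\Big(u(x+y)-u(x)-\frac{y\cdot\nabla u(x)}{1+|y|^2}\Big)N(x,dy).
\end{split}
\end{equation}
The coefficients $\mathbf Q$, $b$ are bounded and measurable, and $\mathbf Q$ is uniformly positive definite. About the L\'evy kernel we assume only that
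\begin{equation}\label{Nstar}
N_*:=\sup_x\int_{\R^d}\min\{1,|y|^2\}N(x,dy)<\infty .
\end{equation}
Let $R$ be the Green operator of $A$ in $D$ with the zero exterior condition. Let $\varphi$ and $\hat\varphi$ be the principal eigenfunctions of $R$ and of its adjoint. The counterpart of \eqref{MO0} is
\begin{equation}\label{MO}
Rf(x)\ge a\,\varphi(x)\int_Df\hat\varphi\,dy,\quad x\in D,\ f\ge0 .
\end{equation}
No better weights are possible, see Remark \ref{rem:opt}.

Klimsiak and Komorowski proved in \cite[Theorem 5.1]{KK1} that every bounded domain admits a bound of this form with \emph{some} positive weights $\psi,\chi$ in place of $\varphi,\hat\varphi$. They made the weights explicit under ball conditions on $D$ and assumptions on the adjoint of $A$. They also pointed to the connection with uniform conditional ergodicity and intrinsic ultracontractivity. In \cite{KK2} they showed that the latter property implies \eqref{MO}, and that one can take $\psi=\varphi$ exactly when a certain Doob transform has a uniformly ergodic resolvent. These results leave open in which domains the three properties actually hold.

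We answer this question for domains with thick complement. The answer uses the quasi-hyperbolic metric and the distance ratio metric,
\begin{equation}\label{kj}
k(x,y):=\inf_\Gamma\int_\Gamma\frac{ds}{\delta},\qquad
j(x,y):=\log\Big(1+\frac{|x-y|}{\min\{\delta(x),\delta(y)\}}\Big),
\end{equation}
where $\Gamma$ runs over the curves joining $x$ to $y$ in $D$. We call a finite or infinite sequence $(x_n)$ in $D$ a \emph{$K$-shortcut} if
\begin{equation}\label{short}
\sum_{i=m}^{n-1}\big(1+j(x_i,x_{i+1})\big)\le K\big(1+k(x_m,x_n)\big)\quad\text{for all }m<n .
\end{equation}
Roughly speaking, $j$ is the logarithmic cost of a jump and $k$ is the cost of diffusing. Thus \eqref{short} says that jumping along the sequence is never much more expensive than diffusing. Our condition on $D$ is
\begin{itemize}
\item[(S)] $\sum_n\delta(x_n)^2<\infty$ for every $K\ge1$ and every infinite $K$-shortcut $(x_n)$.
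\end{itemize}
We also fix $o\in D$ and let
\[
\ft(D):=\limsup_{\delta(x)\to0}\ \delta(x)^2k(o,x).
\]
The main result reads as follows. Theorems \ref{thm:hopf} and \ref{thm:iu} contain the full statements.

\begin{theorem}\label{thm:intro}
Let $D$ be a bounded domain with thick complement.
\begin{itemize}
\item[1)] All operators \eqref{A} satisfy the Hopf lemma $Rf\ge a_f\varphi$ if and only if they all satisfy \eqref{MO}, and this holds if and only if $D$ satisfies \emph{(S)}.
\item[2)] They are all uniformly conditionally ergodic if and only if $D$ satisfies \emph{(S)} and $\ft(D)<\infty$.
\item[3)] They are all intrinsically ultracontractive if and only if $D$ satisfies \emph{(S)} and $\ft(D)=0$.
\end{itemize}
\end{theorem}

The constants in the resulting estimates depend on $A$ only through the ellipticity constant, the bounds on $\mathbf Q$, $b$, and $N_*$. Without any thickness assumption we prove \eqref{MO} in \emph{every} bounded planar domain and in every John domain (Theorem \ref{thm:plane}). The case of a ball gives a weak Harnack inequality with exponent one and a universal constant. It also identifies the best weights $\psi,\chi$ of \cite{KK1} in an arbitrary bounded domain (Corollary \ref{cor:any}).

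Theorem \ref{thm:intro} concerns the whole class of operators. It is not a criterion for a single operator such as the Laplacian. Condition (S) reflects the presence of jumps: in Example \ref{ex:rooms} it changes when small rooms are moved along a wall without altering their shape.

We now compare these results with earlier work. For differential operators the subject goes back to Cranston and McConnell \cite{CM} and Davies and Simon \cite{DS}. Ba\~nuelos \cite{Ba}, Bass and Burdzy \cite{BB} and Aikawa \cite{Ai} gave sufficient conditions for bounded lifetimes and for intrinsic ultracontractivity, which are sharp within various families of domains. Ba\~nuelos and Davis treated the Laplacian in planar domains of finite area in \cite{BD1}. In \cite{BD2} they characterized its intrinsic ultracontractivity in planar domains bounded by graphs. Non-symmetric diffusions and L\'evy processes are considered in \cite{KS1,KS2,CW1}. In those works a well behaved dual process is available, which is not the case for \eqref{A}. An abstract criterion for uniform conditional ergodicity is given in \cite{CV}.

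For the operators \eqref{A} the Harnack inequality fails in general, see \cite[Section 7]{Fo}. Interior regularity is studied in \cite{MP,Fo} and in the recent paper of Chen and Meng \cite{CMe}. The latter assumes that the small jumps are uniformly negligible, and obtains the Harnack inequality under a comparability condition on the kernel. The boundary Harnack principle of \cite{CW2} is applied there to H\"older coefficients and kernels dominated by a stable one. As far as we know, \eqref{MO} and intrinsic ultracontractivity under \eqref{Nstar} alone are new even in a ball.

The proof has two main parts. For sufficiency we sample the conditioned process at suitable times and show that the record points of a certain functional of the path form a shortcut. The time between two records is then controlled by the distance of the first one to the boundary. This replaces the summation over level sets used in \cite{CM,Ch}, which does not see the metric $j$. For necessity we turn a shortcut with a divergent sum into an operator whose conditioned process follows it. The other ingredients are adapted from the literature: the growth lemma of Krylov and Safonov \cite{KrS}, argued in the manner of \cite{FS}, the idea of small and semismall perturbations (see \cite{Mu}), and the box argument of \cite{BB}.

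Section \ref{sec:pre} contains the definitions and Section \ref{sec:res} the statements. Section \ref{sec:aux} collects local estimates. The two main parts of the argument occupy Sections \ref{sec:key} and \ref{sec:con}. The proofs are completed in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
Throughout, $d\ge2$, $D\subset\R^d$ is bounded, open and connected, and $o\in D$ is fixed. We write $|E|$ for the Lebesgue measure of $E$ and $B_b^+(D)$ for the bounded non-negative Borel functions on $D$. A function is \emph{non-trivial} if it does not vanish a.e. Functions on $D$ are extended by zero to $D^c$. Both expressions in \eqref{kj} are metrics, and
\begin{equation}\label{jk}
\Big|\log\frac{\delta(x)}{\delta(y)}\Big|\le j(x,y)\le k(x,y),
\end{equation}
see \cite{Vu}. The function $k(o,\cdot)$ is bounded on each of the compact sets $D_\eta:=\{\delta\ge\eta\}$.

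\begin{definition}
The domain $D$ has \emph{thick complement} if there is $\theta>0$ such that $|B(z,r)\setminus D|\ge\theta r^d$ for all $z\in\partial D$ and $0<r\le\diam D$.
\end{definition}

We shall use two immediate properties of shortcuts. First, reversing a finite $K$-shortcut, or passing to a subsequence of any $K$-shortcut, gives a $K$-shortcut. Second,
\begin{equation}\label{count}
\text{at most $1+K(1+2s)$ terms of a $K$-shortcut lie in a $k$-ball of radius $s$.}
\end{equation}

\subsection{The operators and the martingale problem}
Let $\mathcal A(\gamma,M)$ be the class of operators \eqref{A} with Borel coefficients and kernel such that
\[
\mathbf Q(x)\ge\gamma I\quad(x\in\R^d),\qquad \|\mathbf Q\|_\infty+\|b\|_\infty+N_*\le M .
\]
Here $\gamma,M>0$. The martingale problem for such an $A$ has a strong Markovian solution, see \cite{AP} and \cite[Theorem 4.3]{KK1}. This is a strong Markov process $(X_t,\PP_x)$ with c\`adl\`ag paths for which $f(X_t)-\int_0^tAf(X_s)\,ds$ is a martingale whenever $f\in C^2_b(\R^d)$. It is a semimartingale whose jumps have the compensator $N(X_t,dy)\,dt$, see \cite{LM}. Uniqueness is not needed. An \emph{admissible operator} is an operator from one of the classes $\mathcal A(\gamma,M)$ together with any such solution.

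By the \emph{data} we mean $d,\gamma,M,D,o$. Unless stated otherwise, $c,C$ denote positive constants that depend only on the data and may change from line to line.

For an open set $U$ let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and $P^U_tf(x):=\E_x[f(X_t);t<\tau_U]$. We write
\[
P_t:=P^D_t,\qquad R_\alpha:=\int_0^\infty e^{-\alpha t}P_t\,dt,\qquad R:=R_0 .
\]

\begin{definition}
A Borel function $u:D\to[0,\infty)$ is \emph{supermedian} if $P_tu\le u$ for all $t\ge0$.
\end{definition}

Positive constants, the functions $Rf$ with $f\in B_b^+(D)$, and minima of two supermedian functions are supermedian. By the Feynman--Kac formula \cite[Proposition 4.6]{KK1}, so is the restriction to $D$ of any non-negative $u\in W^{2,q}_{\rm loc}(D)\cap C_b(\R^d)$, $q>d$, with $Au\le0$ in $D$. We recall the \emph{domination principle} \cite[Section II.7]{BH}: if $f\in B_b^+(D)$, $u$ is supermedian and $Rf\le u$ on $\{f>0\}$, then $Rf\le u$ in $D$.

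\subsection{Principal eigenfunctions and three properties of an operator}\label{sec:eig}
There exist $\lambda>0$, a strictly positive $\varphi\in C_b(D)$ and an a.e.\ positive $\hat\varphi\in L^1(D)$ such that, with $\av f:=\int_Df\hat\varphi\,dx$,
\begin{equation}\label{eig}
P_t\varphi=e^{-\lambda t}\varphi,\qquad\av{P_tf}=e^{-\lambda t}\av f,\qquad\|\varphi\|_\infty=\av\varphi=1 .
\end{equation}
For $\varphi$ this is \cite[Theorem 4.7]{KK1}. Both functions are constructed in Lemma \ref{lem:eig} below.

\begin{definition}
An admissible operator
\begin{itemize}
\item[a)] has the \emph{Hopf property} in $D$ if for every non-trivial $f\in B_b^+(D)$ there is $a_f>0$ such that $Rf\ge a_f\varphi$ in $D$;
\item[b)] is \emph{uniformly conditionally ergodic} in $D$ if
\[
\lim_{t\to\infty}\ \sup_{x\in D}\ \sup_{0\le f\le1}\Big|\frac{P_tf(x)}{P_t1(x)}-\frac{\av f}{\av1}\Big|=0;
\]
\item[c)] is \emph{intrinsically ultracontractive at time $t$} if for some $a_t>0$
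\[
a_t\,\varphi\av f\le P_tf\le a_t^{-1}\varphi\av f,\quad f\in B_b^+(D),
\]
and \emph{intrinsically ultracontractive} if this holds for all $t>0$.
\end{itemize}
\end{definition}

\section{Hopf lemmas, conditional ergodicity and ultracontractivity}\label{sec:res}

\subsection{The Hopf lemma and its quantitative version}

\begin{theorem}\label{thm:hopf}
Suppose that $D$ has thick complement. The following are equivalent.
\begin{itemize}
\item[(i)] $D$ satisfies \emph{(S)}.
\item[(ii)] Every admissible operator has the Hopf property in $D$.
\item[(iii)] For all $\gamma,M$ there is $a>0$, depending only on the data, such that for every admissible $A\in\mathcal A(\gamma,M)$ and every supermedian $u$
\begin{equation}\label{global}
u(x)\ge a\,\varphi(x)\int_Du\hat\varphi\,dy,\quad x\in D.
\end{equation}
\item[(iv)] For every admissible operator there is a constant $C_A$ such that $Ru\le C_Au$ for all supermedian $u$.
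\end{itemize}
If they hold, then $C_A$ can be chosen to depend only on the data, and
\begin{equation}\label{MOa}
R_\alpha f\ge c\,e^{-C\alpha}\varphi\av f,\quad\alpha\ge0,\ f\in B^+_b(D).
\end{equation}
\end{theorem}

The ratio $Ru/u$ in (iv) is the expected lifetime of the process conditioned by $u$. The theorem is proved in Section \ref{pf:hopf}. In the next result nothing is assumed about the complement of $D$.

\begin{theorem}\label{thm:plane}
Suppose that $d=2$, or that
\begin{equation}\label{vol}
\sum_{n\ge1}\big|\{x\in D:k(o,x)>n\}\big|^{2/d}<\infty .
\end{equation}
Then \emph{(ii)--(iv)} and \eqref{MOa} hold, with constants as in Theorem \ref{thm:hopf}.
\end{theorem}

The proof is in Section \ref{pf:plane}. In a John domain the terms of \eqref{vol} decay exponentially, see \cite{SS}.

\begin{remark}\label{rem:opt}
Suppose that $Rf\ge\psi\int_Df\chi\,dy$ for all $f\in B_b^+(D)$, with positive $\psi,\chi$. Taking $f=\varphi$ shows that $\psi$ is bounded by a multiple of $\varphi$. Integrating against $\hat\varphi$ shows that $\chi$ is bounded a.e.\ by a multiple of $\hat\varphi$.
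\end{remark}

The following two corollaries, proved in Section \ref{pf:cor}, sharpen Theorems 5.1 and 5.9 of \cite{KK1}.

\begin{corollary}[Quantitative Hopf lemma]\label{cor:sub}
Let $D$ satisfy \emph{(S)} and have thick complement, or let $D$ be as in Theorem \ref{thm:plane}. Let $V\in B_b^+(D)$. Suppose that $u\in W^{2,q}_{\rm loc}(D)\cap C_b(\R^d)$, $q>d$, satisfies $-Au+Vu\le0$ a.e.\ in $D$, and that $\bar u:=\sup_{\R^d}u\ge0$. Then
\[
\bar u-u(x)\ge c\,e^{-C\|V\|_\infty}\varphi(x)\int_D(V\bar u+Au-Vu)\,\hat\varphi\,dy,\quad x\in D .
\]
\end{corollary}

\begin{corollary}[Weak Harnack inequality]\label{cor:any}
Let $B=B(z,r)$, $r\le1$, and $B'=B(z,r/2)$. Let $\nu_B$ be the probability measure whose density is proportional to the adjoint principal eigenfunction in $B$. There is $a=a(d,\gamma,M)>0$ such that every $u$ that is supermedian in $B$ satisfies
\begin{equation}\label{wh1}
\inf_{B'}u\ge a\int_Bu\,d\nu_B .
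\end{equation}
In every bounded domain $D\supset B$ we have
\begin{equation}\label{any}
Rf(x)\ge c\,R1_{B'}(x)\int_BRf\,d\nu_B,\quad x\in D,\ f\in B_b^+(D).
\end{equation}
Up to a constant factor, \eqref{any} implies every bound $Rf\ge\psi\int_Df\chi\,dy$ with positive $\psi,\chi$ that holds in $D$.
\end{corollary}

\subsection{Uniform conditional ergodicity and intrinsic ultracontractivity}

\begin{theorem}\label{thm:iu}
Suppose that $D$ has thick complement.
\begin{itemize}
\item[1)] The following are equivalent: \emph{(a)} $D$ satisfies \emph{(S)} and $\ft(D)<\infty$; \emph{(b)} every admissible operator is intrinsically ultracontractive at some time; \emph{(c)} every admissible operator is uniformly conditionally ergodic.
\item[2)] Every admissible operator is intrinsically ultracontractive if and only if $D$ satisfies \emph{(S)} and $\ft(D)=0$.
\item[3)] Assume \emph{(a)}. There is $C_*$, depending only on the data, such that for $t\ge t_0>C_*\ft(D)$ and $f\in B_b^+(D)$
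\begin{equation}\label{two}
e^{\lambda t}P_tf\ge c\,\varphi\av f,\qquad\big|e^{\lambda t}P_tf-\varphi\av f\big|\le Ce^{-ct}\varphi\av f .
\end{equation}
Here $c,C$ depend only on the data and $t_0$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{pf:iu}.

\subsection{Remarks on condition (S)}
Suppose that $k(o,x)\le C\delta(x)^{-\beta}$ with $0<\beta<2$, as is the case in Lipschitz domains. Then $\ft(D)=0$, and (S) follows from \eqref{count}. The next example shows that (S) also depends on how far apart different parts of $D$ are in $\R^d$.

\begin{example}\label{ex:rooms}
Let $d=4$, $N_i:=8^i$ and $r_i:=(iN_i)^{-1/2}$. An \emph{appendix of generation $i$} consists of a cubic room of side $r_i$ and a straight corridor of length $r_i$ and width $r_i/N_i$. For each large $i$ attach $N_i$ such appendices, by their corridors, to one face of the unit cube. Place them at the nodes of a $2^i\times2^i\times2^i$ grid of mesh $a_i$, and keep different generations apart. Consider
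\[
\text{(I)}\quad a_i=10r_i,\qquad\qquad\text{(II)}\quad a_i=N_i^{-2/5}.
\]
In both cases $\sum2^ia_i<\infty$, so the grids fit on the face, and the complement is thick. In case (I) condition (S) fails, so some operator violates the Hopf lemma. In case (II) every admissible operator is intrinsically ultracontractive. This is verified in Section \ref{pf:ex}.
\end{example}

\section{Some auxiliary results}\label{sec:aux}

\subsection{Local estimates}
The process $r^{-1}(X_{r^2t}-z)$ solves the martingale problem for an operator in $\mathcal A(\gamma,C(1+r^2)M)$. Indeed, $N_*$ is multiplied by at most $\max\{1,r^2\}$, and the change of the compensating term adds at most $|r^2-1|N_*/2$ to the drift. Estimates at the unit scale therefore extend to all radii $r\le r_0$. In this subsection the constants depend on $d,\gamma,M,r_0$. Later $r_0$ will always be determined by the data.

The martingale property, applied to a rescaled bump function, gives
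\begin{equation}\label{exit}
\PP_x(\tau_{B(x,r)}\le t)\le Ct/r^2 .
\end{equation}
We also use Krylov's estimate, see \cite{AP} or \cite[Section 5]{XZ}: for Borel $f\ge0$,
\begin{equation}\label{krylov}
\E_x\int_0^1f(t,X_t)\,dt\le C\|f\|_{L^{d+1}([0,1]\times\R^d)} .
\end{equation}
Its constant involves the kernel only through $N_*$. To see this, recall that for smooth compactly supported $f$, Krylov's lemma \cite[Lemma 5.1]{XZ} provides a smooth $u$ with $0\le u\le C\|f\|_{L^{d+1}}$, $|\nabla u|\le u$, $\nabla^2u\le uI$ and $\partial_tu+\frac12\Tr(\mathbf Q\nabla^2u)\le Cu-cf$. The integral term of $Au$ is then at most $CN_*\|u\|_\infty$, and It\^o's formula gives \eqref{krylov}.

The next two lemmas are of a known type, cf.\ \cite{KrS,MP,CMe}. We prove them because we need uniform constants under \eqref{Nstar} alone.

\begin{lemma}\label{lem:tube}
For $x,v\in\R^d$, $t>0$ and $r\le r_0$,
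\[
\PP_x\big(|X_s-x-sv|<r\text{ for all }s\le t\big)\ge\exp\big\{-Ct(r^{-2}+|v|^2)\big\}.
\]
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $x=0$. Let $q(y):=1-|y|^2$ and $\psi:=(q^+)^3$. Fix $y$ with $|y|<1$. By the convexity of $s\mapsto(s^+)^3$,
\[
\psi(y+z)-\psi(y)-z\cdot\nabla\psi(y)\ge-3q(y)^2|z|^2 .
\]
Since $|\nabla\psi|\le6q^2$, the integrand of \eqref{A} for $\psi$ and a jump $z$ is at least $-9q^2\min\{1,|z|^2\}$. Hence, wherever the coefficients are evaluated,
\[
A\psi-v\cdot\nabla\psi\ge12\gamma q|y|^2-Cq^2-6|v||y|q^2\ge6\gamma q(1-q)-Cq^2-C|v|^2q^3 .
\]
The right-hand side is at least $-C'(1+|v|^2)\psi$. So $e^{C'(1+|v|^2)s}\psi(X_s-sv)$, stopped when $X_s-sv$ leaves the unit ball, is a submartingale. It starts at $1$ and vanishes at the exit time. Taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:occ}
There is $\kappa>0$ such that for $r\le r_0$ and Borel $F\subset[r^2/2,r^2]\times B(x,r)$,
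\[
\E_x\int_0^{\tau_{B(x,2r)}}1_F(t,X_t)\,dt\ge c\,r^2\big(|F|/r^{d+2}\big)^\kappa .
\]
\end{lemma}

\begin{proof}
Let $r=1$, $x=0$, $|F|>0$, and denote the left-hand side by $\mathcal G(F)$. A \emph{cube of side} $\ell=2^{-i}$ is a set $Q=[a,a+\ell^2)\times J$, where $a\in\ell^2\mathbb Z$ and $J$ is a dyadic cube of side $\ell$, with center $y_Q$. We call $Q$ \emph{dense} for $F$ if $|F\cap Q|>\theta_0|Q|$.

Start the process at time $a$ in $B(y_Q,\ell/4)$. By Lemma \ref{lem:tube} it stays in $J$ until time $a+\ell^2$ with probability at least $c$. By \eqref{krylov} the expected time it spends in $Q\setminus F$ is at most $C\ell^2(|Q\setminus F|/|Q|)^{1/(d+1)}$. We fix $\theta_0<1$ so close to $1$ that, for dense $Q$, the expected time spent in $F\cap Q$ before leaving $J$ is at least $c\ell^2$.

Fix $m$ such that $q:=m/((m+2)\theta_0)>1$. If $Q'=[a',a'+4\ell^2)\times J'$ is the parent of $Q$, let
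\[
Q^-:=[a'-4(m+1)\ell^2,\ a'-4\ell^2)\times J' .
\]
Suppose that $Q$ is dense and $Q^-\subset[0,1]\times B(0,3/2)$. From any point of $Q^-$, Lemma \ref{lem:tube} brings the process to $B(y_Q,\ell/4)$ at time $a$, within $B(0,2)$, with probability at least $c$. By the Markov property,
\[
\mathcal G(F\cap Q)\ge c\ell^2\,\PP_0(X_s\in J',\ s<\tau_{B(0,2)})
\]
for every $s$ in the time interval of $Q^-$. Integration in $s$ gives
\begin{equation}\label{stack}
\mathcal G(Q^-)\le C\mathcal G(F\cap Q).
\end{equation}

Let $n\ge1$ be the least integer with $q^n|F|>|B(0,2)|$. Let $\ell_0$ be the largest dyadic number with $\sqrt d\,\ell_0\le1/2$ and $(m+2)(n+1)\ell_0^2\le1/4$. Put $F_0:=F$. Suppose that $i<n$ and no cube of side $\ell_0$ is dense for $F_i$. Consider the maximal cubes $Q$ among those of side less than $\ell_0$ that are dense for $F_i$, and let $F_{i+1}:=\bigcup Q^-$. These cubes are disjoint and cover $F_i$ up to a null set. Their parents are not dense, so $|F_i|\le\theta_0|\bigcup Q'|$.

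On a line parallel to the time axis, extend each component of $F_{i+1}$ to the right by $2/m$ of its length. The extended components cover the trace of $\bigcup Q'$ on that line. Hence $|F_{i+1}|\ge q|F_i|$. Each step goes back in time by at most $(m+2)\ell_0^2$. In space we never leave the dyadic cubes of side $\ell_0$ that meet $B(0,1)$. Thus \eqref{stack} applies, and $\mathcal G(F_{i+1})\le C\mathcal G(F_i)$.

By the choice of $n$, the construction stops at some $i<n$. Then $F_i$ has a dense cube of side $\ell_0$, with initial time in $[1/4,1]$. Lemma \ref{lem:tube} gives $\mathcal G(F_i)\ge c\ell_0^2e^{-C/\ell_0^2}\ge e^{-Cn}$. Therefore $\mathcal G(F)\ge e^{-Cn}\ge c|F|^\kappa$.
\end{proof}

Let $\Pi_r:=r^{-2}\int_0^{r^2}P_s\,ds$. If $\mathsf u$ is uniformly distributed on $[0,r^2]$ and independent of $X$, then $\Pi_rf(x)=\E_x[f(X_{\mathsf u});\mathsf u<\tau_D]$. By Lemma \ref{lem:occ},
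\begin{equation}\label{occ}
\PP_x\big(X_{\mathsf u}\in E,\ \mathsf u<\tau_{B(x,2r)}\big)\ge c\,(|E|/r^d)^\kappa,\quad E\subset B(x,r).
\end{equation}

\subsection{Local infima of supermedian functions}
A supermedian function may have high peaks, but its local infima vary slowly. Define
\[
m_h(x):=\inf\{h(y):|y-x|<\delta(x)/8\}.
\]
This function is upper semicontinuous, hence Borel. We call $h$ \emph{normalized} if $m_h(o)=1$. In the next lemma $\kappa$ corresponds to $r_0=\diam D$.

\begin{lemma}\label{lem:m}
Let $h$ be supermedian and non-trivial. Then $m_h>0$ and, for $x,y\in D$ and $s>0$,
\begin{gather}
\big|\{h\ge s\}\cap B(x,\delta(x)/4)\big|\le C\big(m_h(x)/s\big)^{1/\kappa}\delta(x)^d,\label{wh}\\
|\log m_h(x)-\log m_h(y)|\le C_0\big(1+k(x,y)\big),\label{lip}
\end{gather}
where $C_0$ depends only on the data.
\end{lemma}

\begin{proof}
Let $E$ be the set in \eqref{wh}, $r:=7\delta(x)/16$ and $|y-x|<\delta(x)/8$. Then $E\subset B(y,r)$ and $B(y,2r)\subset D$. By \eqref{occ}, $h(y)\ge\Pi_rh(y)\ge cs(|E|/r^d)^\kappa$. This proves \eqref{wh}, and shows that $m_h$ is positive somewhere.

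If $|x'-x|\le\delta(x)/9$, then $B(x',\delta(x')/8)\subset B(x,\delta(x)/4)$. So \eqref{wh} with $s=m_h(x')$ gives $m_h(x')\le Cm_h(x)$. By \eqref{jk} this applies when $k(x,x')\le1/10$. Dividing a curve into arcs of at most that $k$-length, we obtain $m_h>0$ and \eqref{lip}.
\end{proof}

\subsection{Properties of the resolvent}

\begin{lemma}\label{lem:eig}
We have
\begin{equation}\label{abp}
\|Rf\|_\infty\le C\|f\|_{L^{d+1}(D)},
\end{equation}
and $Rf$ is continuous in $D$ for bounded $f$. There exist $\lambda,\varphi,\hat\varphi$ as in Section \ref{sec:eig}, and $c\le\lambda\le C$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:tube} with $r=1$ and $|v|=1+\diam D$ gives $P_11\le1-c$. Together with \eqref{krylov} this proves \eqref{abp}.

Let $f$ be bounded and $u:=Rf$. Then $u=\Pi_ru+O(r^2)$. Let $u_-$, $u_+$ be the limits of the infimum and the supremum of $u$ over shrinking balls centered at $x\in D$. Suppose that $\{u\ge(u_-+u_+)/2\}$ fills half of $B(x,r/2)$ for a sequence $r\to0$. By \eqref{occ} and \eqref{exit} we get $u\ge u_-+c(u_+-u_-)-o(1)$ uniformly on these balls. Hence $u_-=u_+$. The opposite case is symmetric, so $u$ is continuous.

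By \eqref{abp}, $R$ is an integral operator. It maps weakly convergent sequences of $L^{d+1}(D)$ to bounded, pointwise convergent ones, so it is compact on $L^{d+1}(D)$. If $f\in B_b^+(D)$ is non-trivial, then $Rf$ is non-trivial by \eqref{occ}, and strictly positive by Lemma \ref{lem:m}. By the theorem of Jentzsch \cite[Theorem V.6.6]{Sc}, the spectral radius $1/\lambda$ of $R$ is positive, and it is an eigenvalue of $R$ and of its adjoint, with positive eigenfunctions $\varphi,\hat\varphi$ that are unique up to a factor. Both $P_t\varphi(x)$ and $\av{P_tf}$ solve $w(t)=\lambda\int_t^\infty w(s)\,ds$, which gives \eqref{eig}.

Finally, $\lambda\ge c$ by \eqref{abp}. Lemma \ref{lem:tube} gives $e^{-\lambda t}\varphi(o)\ge m_\varphi(o)e^{-Ct}$ for all $t$, so $\lambda\le C$.
\end{proof}

\section{Shortcuts and the conditioned process}\label{sec:key}

\subsection{A uniform version of (S)}
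For $\rho>0$ let
\[
\Lambda_K(\rho):=\sup\Big\{\sum_n\min\{\delta(x_n),\rho\}^2:\ (x_n)\text{ is a finite $K$-shortcut}\Big\}.
\]

\begin{lemma}\label{lem:hump}
If $D$ satisfies \emph{(S)}, then $\lim_{\rho\to0}\Lambda_K(\rho)=0$ for every $K$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_K(\rho)>3\eta>0$ for all $\rho$. Write $|x|_o:=k(o,x)$. By \eqref{count}, for every $s$ there is a finite $K$-shortcut in $\{|x|_o>s\}$ along which $\sum\delta^2>2\eta$. Split it at a term closest to $o$, and keep the part with the larger sum, reversed if necessary. We get a $K$-shortcut $y_1,\dots,y_N$ with
\[
s<|y_1|_o=\min_n|y_n|_o,\qquad\sum_n\delta(y_n)^2>\eta .
\]

We concatenate such blocks. By the length of a sequence we mean the left-hand side of \eqref{short}. Suppose that the part already built has length $L$ and lies in $\{|x|_o\le s'\}$. Append a block with $s:=L+1+2s'$. If $x$ is an old term and $y$ a new one, the length from $x$ to $y$ is at most
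\[
L+(1+s'+|y|_o)+K(1+2|y|_o)\le K+(2K+2)|y|_o ,
\]
while $k(x,y)\ge|y|_o/2$. We obtain an infinite $(4K+4)$-shortcut with $\sum\delta^2=\infty$, contrary to (S).
\end{proof}

\subsection{A Markov chain associated with a supermedian function}
In the rest of this section $D$ has thick complement, and $h$ is bounded, non-trivial and supermedian. Put $p:=\max\{8,\kappa d\}$, with $\kappa$ from \eqref{wh}, and define the \emph{local scale} of $h$ by
\begin{equation}\label{scale}
r(x)=r_h(x):=\delta(x)\Big(\frac{m_h(x)}{h(x)}\Big)^{1/p}\le\delta(x).
\end{equation}
This choice compensates for the peaks of $h$. Namely, by \eqref{jk} and \eqref{lip}, the function $H:=r^ph=\delta^pm_h$ satisfies
\begin{equation}\label{Hlip}
|\log H(x)-\log H(y)|\le C\big(1+k(x,y)\big).
\end{equation}

We claim that there is $K_0$, depending only on the data, such that
\begin{equation}\label{dens}
\big|B(x,K_0r(x))\cap\{h\le h(x)/2\}\big|\ge c\,r(x)^d .
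\end{equation}
Recall that $h=0$ on $D^c$. By \eqref{wh}, the part of $B(x,\delta(x)/4)$ where $h>h(x)/2$ has measure at most $C_1r(x)^d$. Choose $K_1\ge1$ with $|B(0,K_1)|\ge2C_1$. If $K_1r(x)\le\delta(x)/4$, then $h\le h(x)/2$ on half of $B(x,K_1r(x))$. Otherwise $B(x,8K_1r(x))$ contains $B(x,2\delta(x))\setminus D$, which has measure at least $\theta r(x)^d$. So \eqref{dens} holds with $K_0:=8K_1$.

Define
\[
\vartheta(x):=(K_0r(x))^2,\qquad\Pi f(x):=\Pi_{K_0r(x)}f(x),\qquad\ell(x,y):=1+\log\Big(1+\frac{|x-y|}{\delta(x)}\Big).
\]
Note that $\Pi g\le g$ for every supermedian $g$.

\begin{lemma}\label{lem:step}
There is $\eps_0>0$, depending only on the data, such that
\[
\int_D\sqrt{h(y)}\,e^{\eps_0\ell(x,y)}\,\Pi(x,dy)\le\sqrt{h(x)},\quad x\in D .
\]
In particular $\Pi^nh\le e^{-\eps_0n}\|h\|_\infty$.
\end{lemma}

\begin{proof}
Let $\mathsf u$ be uniform on $[0,\vartheta(x)]$. Put
\[
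Z:=1_{\{\mathsf u<\tau_D\}}\frac{h(X_{\mathsf u})}{h(x)},\qquad W:=1_{\{\mathsf u<\tau_D\}}\Big(1+\frac{|X_{\mathsf u}-x|}{\delta(x)}\Big).
\]
We have $\E_xZ\le1$. By \eqref{dens} and \eqref{occ}, $\PP_x(Z\le1/2)\ge c$. Since $2\sqrt Z=1+Z-(1-\sqrt Z)^2$, it follows that $\E_x\sqrt Z\le1-c$. By \eqref{exit}, $\PP_x(W>1+s)\le Cs^{-2}$, so $\E_x\sqrt{ZW}\le(\E_xW)^{1/2}\le C$. H\"older's inequality gives
\[
\E_x\big[\sqrt Z\,W^{\eps_0}\big]\le(1-c)^{1-2\eps_0}C^{2\eps_0}\le e^{-\eps_0}
\]
for small $\eps_0$. This is the first assertion. The second follows since $\ell\ge1$.
\end{proof}

Let $(Y_n)_{n<\zeta}$ be the chain with the sub-Markov kernel $\Pi(x,dy)h(y)/h(x)$, and let $\tilde\PP_x$ be its law. By Lemma \ref{lem:step} its lifetime $\zeta$ is a.s.\ finite. For $\rho>0$ put
\[
T_\rho:=\sum_{n<\zeta}\vartheta(Y_n)1_{\{r(Y_n)\le\rho\}} .
\]

\begin{proposition}\label{prop:key}
There are $K$ and $c_0>0$, depending only on the data, such that
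\[
\tilde\E_x\exp\big\{c_0T_\rho/\rho^2\big\}\le\exp\big\{2\Lambda_K(\rho)/\rho^2\big\},\quad x\in D,\ \rho>0 .
\]
\end{proposition}

\begin{proof}
For $n<\zeta$ let $r_n:=r(Y_n)$ and
\[
\Sigma_n:=\sum_{i<n}\ell(Y_i,Y_{i+1}),\qquad M_n:=\frac{e^{\eps_0\Sigma_n}}{\sqrt{h(Y_n)}},\qquad V_n:=H(Y_n)e^{-\eps_0\Sigma_n}.
\]
Put $M_n:=0$ for $n\ge\zeta$. By Lemma \ref{lem:step}, $(M_n)$ is a supermartingale. Moreover,
\begin{equation}\label{ident}
r_n^p=V_nM_n^2e^{-\eps_0\Sigma_n}.
\end{equation}
Let $I:=\{n<\zeta:r_n\le\rho\}$. The record times of $V$ in $I$ are the stopping times
\[
n_1:=\min I,\qquad n_{q+1}:=\min\{n\in I:n>n_q,\ V_n>V_{n_q}\},
\]
where $\min\emptyset=\infty$.

\emph{Step 1: the record points form a shortcut.}
We have
\[
1+j(x,y)\le2\ell(x,y)+\log\frac{\delta(x)}{\delta(y)} .
\]
This is clear if $\delta(y)\le\delta(x)$. Otherwise $1+j=\ell$, and it follows from \eqref{jk}. Let $m<n$ be two record times. Since $V_n>V_m$, \eqref{Hlip} gives $\eps_0(\Sigma_n-\Sigma_m)\le C(1+k(Y_m,Y_n))$. Therefore
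\[
\sum_{i=m}^{n-1}\big(1+j(Y_i,Y_{i+1})\big)\le2(\Sigma_n-\Sigma_m)+\log\frac{\delta(Y_m)}{\delta(Y_n)}\le K\big(1+k(Y_m,Y_n)\big).
\]
By the triangle inequality for $j$, the sequence $(Y_{n_q})$ is a $K$-shortcut. Hence, on every path,
\begin{equation}\label{recsum}
\sum_qr_{n_q}^2\le\Lambda_K(\rho).
\end{equation}

\emph{Step 2: the time between records.}
On $\{n_q<\infty\}$ let $\xi_q:=\sup_{n\ge n_q}M_n/M_{n_q}\ge1$. By the maximal inequality, the conditional probability of $\{\xi_q>s\}$ given the past $\mathcal F_{n_q}$ is at most $1/s$. So $\tilde\E_x[\sqrt{\xi_q}\mid\mathcal F_{n_q}]\le2$.

If $n\in I$ and $n_q\le n<n_{q+1}$, then $V_n\le V_{n_q}$. As $p\ge8$ and $\ell\ge1$, \eqref{ident} yields
\[
r_n^2\le\min\big\{\rho^2,\ r_{n_q}^2\sqrt{\xi_q}\,e^{-2\eps_0(n-n_q)/p}\big\}.
\]
Let $G_q$ be the sum of $r_n^2$ over these $n$. There is $C_2$ such that $\sum_{i\ge0}\min\{1,ze^{-2\eps_0i/p}\}\le C_2\log(1+z)$ for all $z>0$. Hence
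\[
\exp\Big\{\frac{G_q}{C_2\rho^2}\Big\}\le1+\frac{r_{n_q}^2}{\rho^2}\sqrt{\xi_q},\qquad\text{and so}\qquad
\tilde\E_x\Big[\exp\Big\{\frac{G_q}{C_2\rho^2}-\frac{2r_{n_q}^2}{\rho^2}\Big\}\,\Big|\,\mathcal F_{n_q}\Big]\le1 .
\]
The variable $G_q$ is $\mathcal F_{n_{q+1}}$-measurable. By successive conditioning and Fatou's lemma, the product of the last exponentials over all $q$ with $n_q<\infty$ has expectation at most $1$. Since $T_\rho=K_0^2\sum_qG_q$, the result follows from \eqref{recsum}.
\end{proof}

\subsection{Two consequences for the semigroup}

\begin{proposition}\label{prop:cons}
Suppose that $D$ has thick complement and satisfies \emph{(S)}.
\begin{itemize}
\item[1)] For every $\eps>0$ there is $C_\eps$, depending only on the data and $\eps$, such that
\begin{equation}\label{star}
Rh\le\eps h+C_\eps g\quad\text{for all bounded normalized supermedian }g,h .
\end{equation}
\item[2)] If $h$ is bounded, non-trivial and supermedian, and $U\subset D$ is an open set on which $r_h\le\rho$, then
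\begin{equation}\label{tail}
P^U_th\le\exp\big\{(2\Lambda_K(\rho)-c_0t)/\rho^2\big\}\,h,\quad t\ge0 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
1) For $\alpha,s>0$ we have $R_\alpha h\le sh+P_sR_\alpha h$. Averaging over $s\le\vartheta(x)$ gives $R_\alpha h\le\vartheta h+\Pi R_\alpha h$. Also $\Pi^nR_\alpha h\le\alpha^{-1}\Pi^nh\to0$. Iterating and letting $\alpha\to0$, we get
\[
Rh(x)\le\sum_{n\ge0}\Pi^n(\vartheta h)(x)=h(x)\,\tilde\E_xT_\rho+\sum_{n\ge0}\Pi^n(\vartheta h1_E)(x),\qquad E:=\{r>\rho\}.
\]
By Proposition \ref{prop:key} and Jensen's inequality, $\tilde\E_xT_\rho\le2\Lambda_K(\rho)/c_0$. Using Lemma \ref{lem:hump}, fix $\rho$ so that this is at most $\eps$.

We have $E\subset D_\rho$. By \eqref{lip} and \eqref{scale}, $h\le C_\rho$ and $g\ge c_\rho$ on $E$. Lemma \ref{lem:tube} gives
\[
R1(x)-\Pi R1(x)\ge\tfrac12\vartheta(x)P_{\vartheta(x)}1(x)\ge c\,\vartheta(x),
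\]
and hence $\sum_n\Pi^n\vartheta\le C$. Since $\Pi g\le g$, the chain with kernel $\Pi$ started at $x$ visits $E$ with probability at most $g(x)/c_\rho$. By the Markov property at the first visit, $\sum_n\Pi^n(\vartheta h1_E)\le CC_\rho\,g/c_\rho$.

2) Let $w_s:=P^U_sh$ and $\Phi_s(x):=h(x)\tilde\PP_x(T_\rho>s)$. We show by induction on $n$ that $w_s\le\Phi_s+\Pi^nh$ for all $s\ge0$. This is clear for $n=0$, and at points $x\notin U$. If $x\in U$ and $s<\vartheta(x)$, then $\Phi_s(x)=h(x)$. If $x\in U$ and $s\ge\vartheta(x)$, then
\[
w_s(x)\le\big(\Pi w_{s-\vartheta(x)}\big)(x),\qquad\Phi_s(x)=\big(\Pi\Phi_{s-\vartheta(x)}\big)(x).
\]
The inequality holds because $w_s=P^U_{s'}w_{s-s'}$ and $w_s$ decreases in $s$. This completes the induction. Now let $n\to\infty$ and apply Proposition \ref{prop:key} with Chebyshev's inequality.
\end{proof}

\section{Construction of operators that follow a shortcut}\label{sec:con}

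Throughout this section $D$ has thick complement. We use operators of the form
\begin{equation}\label{AN}
Au(x)=\frac12\Delta u(x)+\int\big(u(x+y)-u(x)-y\cdot\nabla u(x)\big)N(x,dy),
\end{equation}
where $\int|y|^2N(x,dy)$ is bounded, $N(x,\cdot)=0$ for $x\notin D$, and $N(x,\R^d)$ is locally bounded in $D$. Such an operator belongs to $\mathcal A(1,M)$, with $M$ determined by $d$ and the bound on the second moment.

Let $\sigma$ be the minimum of $\tau_D$ and the time of the first jump. For $v\in C^2(D)$ put
\[
\mathcal Lv(x):=\frac12\Delta v(x)-\int\big(v(x)+y\cdot\nabla v(x)\big)N(x,dy).
\]
By It\^o's formula and the compensation formula for jumps, $v(X_t)1_{\{t<\sigma\}}-\int_0^{t\wedge\sigma}\mathcal Lv(X_s)\,ds$ is a martingale when stopped at the exit from a relatively compact open subset of $D$. Exhausting $D$, we find that
\begin{equation}\label{superL}
v>0,\ \ \mathcal Lv\le-\delta^{-2}v\quad\Longrightarrow\quad\E_x\int_0^\sigma(\delta^{-2}v)(X_t)\,dt\le v(x).
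\end{equation}

\subsection{Jumps to the complement}
The first kernel makes it expensive to diffuse over a large $k$-distance. Let $\Theta_a(x):=\int_{D^c}|x-z|^{-d-a}dz$. By thickness, $\Theta_1$ and $\Theta_3$ are comparable to $\delta^{-1}$ and $\delta^{-3}$. The function $\varrho:=1/\Theta_1$ is smooth and comparable to $\delta$, and $|\nabla^i\log\varrho|\le C\delta^{-i}$ for $i=1,2$. For $x\in D$ define
\[
N_0(x,dy):=\varrho(x)|y|^{-d-3}1_{D^c}(x+y)\,dy .
\]
Then
\begin{equation}\label{mom}
\int|y|^2N_0(x,dy)=1,\qquad\int y\,N_0(x,dy)=-\frac{\nabla\log\varrho(x)}{d+1},\qquad N_0(x,\R^d)\ge\frac{c_1}{\delta(x)^2},
\end{equation}
with $c_1=c_1(d,\theta)>0$. The second identity is obtained by differentiating $\Theta_1$.

\begin{lemma}\label{lem:barrier}
Let $f_0:D\to\R$ be Lipschitz with respect to $k$. There are positive constants $\beta,\mu,C$, depending only on $d$, $\theta$ and the Lipschitz constant, and a smooth $v>0$, such that $|\log v+f_0+\beta\log\delta|\le C$ and
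\[
\frac12\Delta v-\mu\int(v+y\cdot\nabla v)\,N_0(\cdot,dy)+\frac{2|\nabla v|}{\delta}\le-\frac v{\delta^2}\quad\text{in }D .
\]
\end{lemma}

\begin{proof}
A Whitney partition of unity gives a smooth $f$ with $|f-f_0|\le C$ and $|\nabla^if|\le C\delta^{-i}$ for $i=1,2$. Let $v:=e^{-f}\varrho^{-\beta}$. Then
\[
\nabla\log\varrho\cdot\nabla v=-v\big(\nabla\log\varrho\cdot\nabla f+\beta|\nabla\log\varrho|^2\big)\le\frac{|\nabla f|^2}{4\beta}\,v .
\]
By \eqref{mom}, for large $\beta$ we have $\int(v+y\cdot\nabla v)N_0(\cdot,dy)\ge c_1v/(2\delta^2)$. With $\beta$ fixed, $\frac12\Delta v+2|\nabla v|/\delta\le Cv/\delta^2$. It remains to take $\mu$ large.
\end{proof}

\subsection{Jumps along a shortcut}

\begin{proposition}\label{prop:counter}
If \emph{(S)} fails, there are an admissible operator and a ball $B$ with $\bar B\subset D$ such that $h:=R1_B$ satisfies $\sup_DRh/h=\infty$.
\end{proposition}

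\begin{proof}
Let $(x_n)_{n\ge0}$ be a $K$-shortcut with $\sum\delta_n^2=\infty$, where $\delta_n:=\delta(x_n)$. By \eqref{count}, $\delta_n\to0$. Put
\[
s_n:=\sum_{i<n}\big(1+j(x_i,x_{i+1})\big),\qquad f_0(x):=5\inf_n\big(s_n+Kk(x,x_n)\big).
\]
The function $f_0$ is Lipschitz with respect to $k$, and $|f_0(x_n)-5s_n|\le5K$ by \eqref{short}. Let $\beta,\mu,v$ be given by Lemma \ref{lem:barrier}. Below, $L$ is a large number. The constants $c,C$ may depend on $D,K,\beta,\mu$, but not on $L$.

\emph{Step 1: thinning the sequence.}
Examine the terms in the order of decreasing $\delta_n$. Discard $x_n$ if some term $x_m$ already retained satisfies $|s_n-s_m|<L$ or $\beta\log(\delta_m/\delta_n)>|s_n-s_m|$. In either case $\delta_n\le\delta_me^{(L-|n-m|)/\beta}$. So the terms discarded on account of $x_m$ contribute at most a fixed multiple of $\delta_m^2$, and the sum over the retained terms still diverges.

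Renumber the retained terms in their original order, keeping their values $s_n$. Then
\begin{equation}\label{thin}
s_n-s_{n-1}\ge\max\{L,\ j(x_n,x_{n-1})\},\qquad\frac{v(x_l)}{v(x_m)}\le Ce^{-4(s_l-s_m)}\quad(l\ge m).
\end{equation}
Distinct terms are at $k$-distance at least $L/K-1$. So the balls $B_n:=B(x_n,\delta_n/2)$ have disjoint closures when $L$ is large.

\emph{Step 2: the operator.}
Let $\omega_n:=(\delta_n+|x_n-x_{n-1}|)^{-2}$. Consider \eqref{AN} with
\[
N(x,E):=\mu N_0(x,E)+\sum_{n\ge1}\omega_n1_{B_n}(x)\,1_E(x_{n-1}-x).
\]
Thus from $B_n$ the process jumps to $x_{n-1}$ at rate $\omega_n$, and all other jumps land in $D^c$. The second moment of $N$ is at most $\mu+1$. On $B_n$ we have $\omega_n|x_{n-1}-x|\le2/\delta(x)$. Hence $\mathcal Lv\le-\delta^{-2}v$ by Lemma \ref{lem:barrier}.

The indices of the successive landing points in $D$ form a sub-Markov chain with transition probabilities
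\[
p_{lm}:=\PP_{x_l}(X_\sigma=x_m)=\omega_{m+1}\,\E_{x_l}\int_0^\sigma1_{B_{m+1}}(X_t)\,dt .
\]
Under $\PP_{x_l}$ we have $\sigma\ge\tau_{B_l}$, and $\E_{x_l}\tau_{B_l}\ge c\delta_l^2$ by Lemma \ref{lem:tube}. With \eqref{mom} this shows that the first jump lands in $D^c$ with probability at least $c$. With \eqref{thin} it shows that, for large $L$ and $l\ge1$,
\begin{equation}\label{plow}
p_{l,l-1}\ge c\,\omega_l\delta_l^2\ge c\,e^{-2(s_l-s_{l-1})}\ge e^{-3(s_l-s_{l-1})} .
\end{equation}
On the other hand, $v$ is comparable to $v(x_{m+1})$ on $B_{m+1}$. So \eqref{superL} and \eqref{thin} give
\begin{equation}\label{pup}
p_{lm}\le C\omega_{m+1}\delta_{m+1}^2\,e^{-4(s_l-s_{m+1})},\quad l\ge m+1 .
\end{equation}

\emph{Step 3: the conditioned chain rarely skips a term.}
Let $T$ be the time of the first jump to $x_0$, with $T:=\infty$ if there is none before $\tau_D$. Put $g_0:=1$ and $g_l:=\PP_{x_l}(T<\infty)$ for $l\ge1$. Then $g_l\ge p_{l,l-1}g_{l-1}>0$. For $l\ge m+2$, \eqref{plow} and \eqref{pup} yield
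\begin{equation}\label{skip}
p_{lm}g_m\le Ce^{-4(s_l-s_{m+1})}g_{m+1}\le Ce^{-(s_l-s_{m+1})}g_l\le Ce^{-L(l-m-1)}g_l .
\end{equation}
Start the process at $x_n$, $n\ge1$. Let $v_l$ be the expected number of visits of the chain to $l$ before $T$, the initial position included. Since $\sum_mp_{lm}\le1-c$ for all $l$, the number $v_l$ is at most $C$ times the probability of such a visit. By the strong Markov property, $v_lg_l\le Cg_n$.

Fix $1\le i\le n$. On $\{T<\infty\}$ the chain makes, by time $T$, a step $l\to m$ with $l\ge i>m$. The probability that $T<\infty$ and some such step is not $i\to i-1$ is at most
\[
\sum_{l\ge i>m,\ l\ge m+2}v_lp_{lm}g_m\le Cg_n\sum_{q\ge2}q\,e^{-L(q-1)} ,
\]
by \eqref{skip}. We fix $L$ so large that this is at most $g_n/4$. The probability that $T<\infty$ and some step $i\to i-1$ made by time $T$ lasts at most $\eta\delta_i^2$ is bounded by
\[
v_i\,\omega_i\eta\delta_i^2\,g_{i-1}\le C\eta\,v_ig_i\le C\eta\,g_n .
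\]
We fix $\eta>0$ so that this too is at most $g_n/4$. Thus, with probability at least $g_n/2$, we have $T<\infty$ and $[0,T]$ contains a step $i\to i-1$ that lasts longer than $\eta\delta_i^2$. Different steps occupy disjoint time intervals, so
\[
\E_{x_n}[T;T<\infty]\ge\frac\eta2\,g_n\sum_{i=1}^n\delta_i^2 .
\]

Let $h:=R1_{B_1}$. By the compensation formula, $\omega_1h(x_n)$ is the expected number of jumps to $x_0$ before $\tau_D$, which is at most $Cg_n$. Likewise
\[
\omega_1Rh(x_n)=\omega_1\E_{x_n}\int_0^{\tau_D}t\,1_{B_1}(X_t)\,dt\ge\E_{x_n}[T;T<\infty].
\]
Therefore $Rh(x_n)/h(x_n)\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:hopf}}\label{pf:hopf}
We first derive (ii)--(iv) and \eqref{MOa} from \eqref{star} alone. In view of Proposition \ref{prop:cons}, this shows that they follow from (i). By truncation it suffices to consider a bounded non-trivial supermedian $u$.

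Since $\lambda\le C$, we can fix $\eps\le1/(2\lambda)$ depending only on the data. Take $h=\varphi/m_\varphi(o)$ in \eqref{star}. As $Rh=h/\lambda$, we get $h\le Cg$. The choices $g=1$ and $g=u/m_u(o)$ give
\begin{equation}\label{low}
c\le m_\varphi(o)\le1,\qquad u\ge c\,m_u(o)\,\varphi .
\end{equation}
Next take $h=u/m_u(o)$ and $g=\varphi/m_\varphi(o)$, and integrate \eqref{star} against $\hat\varphi$. As $\av{Rh}=\av h/\lambda$, we get
\begin{equation}\label{up}
\av u\le C\,m_u(o).
\end{equation}
Together \eqref{low} and \eqref{up} prove (iii). With $u=Rf$ we obtain $Rf\ge c\varphi\av f$, and hence (ii). The choice $g=h$ in \eqref{star} gives (iv) with a uniform constant. For non-trivial $f$, the probability measure $P_tf(x)\,dt/Rf(x)$ on $(0,\infty)$ has mean $R(Rf)(x)/Rf(x)\le C$. By Jensen's inequality, $R_\alpha f\ge e^{-C\alpha}Rf$, and \eqref{MOa} follows.

Conversely, suppose that (S) fails, and take the operator and $h=R1_B$ from Proposition \ref{prop:counter}. Then (iv) fails. The function $1_B$ is bounded by a multiple of $\varphi$, and therefore so is $Rh$. Hence $\sup\varphi/h=\infty$, so (ii) and (iii) fail as well.\qed

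\subsection{Proof of Theorem \ref{thm:plane}}\label{pf:plane}
By Section \ref{pf:hopf} it is enough to prove \eqref{star}. Here a level set argument in the spirit of \cite{CM,Ch} suffices. Let $g,h$ be as in \eqref{star}. For $n\in\mathbb Z$ put
\[
E_n:=\{e^n\le h<e^{n+1}\},\qquad E_n':=E_{n-1}\cup E_n\cup E_{n+1}.
\]
We claim that
\begin{equation}\label{level}
R(h1_{E_n})\le C|E_n'|^{2/d}h .
\end{equation}
If $|E'_n|=0$, this follows from \eqref{abp}. Otherwise choose $r$ with $|B(0,r)|=2|E_n'|$. Let $\phi(z):=z/(1+e^{-n}z)$. This function is increasing and concave, and $\phi(0)=0$, so $w:=\phi(h)\le h$ is supermedian. If $z_0\in[e^n,e^{n+1})$ and $z\ge0$ lies outside $[e^{n-1},e^{n+2})$, then $\phi(z)$ is below the tangent line at $z_0$ by at least $ce^n$. By \eqref{occ}, $\PP_x(X_{\mathsf u}\notin E_n')\ge c$. Hence $w-\Pi_rw\ge ce^n1_{E_n}$. Since
\[
R(w-\Pi_rw)=r^{-2}\int_0^{r^2}\!\!\int_0^sP_{s'}w\,ds'\,ds\le r^2h,
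\]
we obtain \eqref{level}.

If $C_0(1+k(o,x))\le s/2$, then $e^{-s/2}\le m_h(x)\le e^{s/2}$. Cover the set of such $x$ by balls $B(x,\delta(x)/4)$, centered in it, that become disjoint when shrunk five times. Applying \eqref{wh} in each of them gives
\[
\big|\{x\in D:|\log h(x)|\ge s\}\big|\le\big|\{x\in D:C_0(1+k(o,x))>s/2\}\big|+Ce^{-s/(2\kappa)} .
\]
It follows that $\sum_{|n|>N}|E_n'|^{2/d}\to0$ as $N\to\infty$, uniformly in $h$. Under \eqref{vol} we apply the last bound to each term. For $d=2$ we use that the sum is at most $3|\{x\in D:|\log h(x)|\ge N-1\}|$.

Fix $N$ so that $R(h1_{D\setminus E})\le\eps h/2$, where $E:=\bigcup_{|n|\le N}E_n$. By \eqref{abp}, on $E$ we have
\[
R(h1_{E\setminus D_\eta})\le Ce^{2N+1}|D\setminus D_\eta|^{1/(d+1)}h\le\eps h/2
\]
if $\eta$ is small. On $D_\eta$ we have $R(h1_{E\cap D_\eta})\le Ce^{N+1}\le C_\eps g$, by \eqref{lip}. By the domination principle both bounds hold in all of $D$. Adding the three estimates gives \eqref{star}.\qed

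\subsection{Proofs of Corollaries \ref{cor:sub} and \ref{cor:any}}\label{pf:cor}
Let $e(t):=\exp\{-\int_0^tV(X_s)\,ds\}$. By \cite[Proposition 4.6]{KK1},
\[
u(x)=\E_x\big[e(\tau_D)u(X_{\tau_D})\big]-\E_x\int_0^{\tau_D}e(t)(Au-Vu)(X_t)\,dt .
\]
Since $1-e(\tau_D)=\int_0^{\tau_D}e(t)V(X_t)\,dt$, we get $\bar u-u\ge R_{\|V\|_\infty}(V\bar u+Au-Vu)$. Corollary \ref{cor:sub} follows from \eqref{MOa} and monotone convergence.

By scaling it suffices to prove \eqref{wh1} in the unit ball, which satisfies \eqref{vol}. There it follows from \eqref{global}, because $\av1\ge\av\varphi=1$, and $\varphi\ge c$ on $B'$ by \eqref{low} and \eqref{lip}.

Now let $D\supset B$. The function $Rf$ is supermedian in $B$, and $R1_{B'}\le C$. So \eqref{wh1} gives \eqref{any} on $B'$, and the domination principle extends it to $D$. Suppose that $Rf\ge\psi\int_Df\chi\,dy$ for all $f\in B_b^+(D)$. Taking $f=1_{B'}$ bounds $\psi$ by a multiple of $R1_{B'}$. Integrating against $\nu_B$ bounds $\int_Df\chi\,dy$ by a multiple of $\int_BRf\,d\nu_B$.\qed

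\subsection{Proof of Theorem \ref{thm:iu}}\label{pf:iu}
We begin with part 3). Let $C_*:=120C_0/c_0$ and $t:=t_0/15$, so that $c_0t>8C_0\ft(D)$. In Steps 1--4 the constants may also depend on $t_0$.

\emph{Step 1: comparison of two supermedian functions.}
We show that
\begin{equation}\label{box}
P_{2t}h\le Cg
\end{equation}
for all bounded, continuous, normalized supermedian $g,h$. For $l\ge1$ let $U_l:=\{x\in D:h(x)>e^lg(x)\}$ and $h_l:=\min\{h,e^lg\}$. On $U_l$ we have $h\ge h_l=e^lg$, and everywhere $m_{h_l}\le m_h$. By \eqref{lip}, both $r_h$ and $r_{h_l}$ are bounded on $U_l$ by
\[
\rho_l:=\sup_{x\in D}\ \delta(x)\min\big\{1,\ e^{(2C_0(1+k(o,x))-l)/p}\big\}.
\]
Where $4C_0(1+k(o,x))\le l$, the expression under the supremum is at most $Ce^{-l/(2p)}$. The remaining points approach $\partial D$ as $l\to\infty$, and they satisfy $l\delta(x)^2\le4C_0(1+k(o,x))\delta(x)^2$. Thus $\limsup_ll\rho_l^2\le4C_0\ft(D)<c_0t/2$. Apply \eqref{tail} to $h$ and $h_l$, and use Lemma \ref{lem:hump}. We find $l_0$, depending only on the data and $t_0$, such that
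\begin{equation}\label{Ul}
P^{U_l}_th\le e^{-2l}h,\qquad P^{U_l}_tg\le e^{-2l}g,\qquad l\ge l_0 .
\end{equation}

Fix $x\in D$ and write $\tau_l:=\tau_{U_l}$. These times decrease in $l$ and vanish for large $l$. At time $\tau_l$ we have $h\le e^lg$. The processes $h(X_s)1_{\{s<\tau_D\}}$ and $g(X_s)1_{\{s<\tau_D\}}$ are right continuous supermartingales. We split $P_{2t}h(x)=\E_x[h(X_{2t});2t<\tau_D]$ according to the events $\{\tau_{l_0}\le2t\}$ and $\{\tau_{l+1}\le2t<\tau_l\}$, $l\ge l_0$, and use optional stopping.
\begin{itemize}
\item The event $\{\tau_{l_0}\le2t\}$ contributes at most $\E_xh(X_{\tau_{l_0}})\le e^{l_0}g(x)$.
\item The event $\{t<\tau_{l+1}\le2t\}$ contributes at most
\[
e^{l+1}\E_x[g(X_{\tau_{l+1}});t<\tau_{l+1}]\le e^{l+1}P^{U_{l+1}}_tg(x)\le e^{-l}g(x).
\]
\item On $\{\tau_{l+1}\le t,\ 2t<\tau_l\}$ the process stays in $U_l$ for at least time $t$ after $\tau_{l+1}$. This event contributes at most
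\[
\E_x\big[P^{U_l}_th(X_{\tau_{l+1}})\big]\le e^{-2l}e^{l+1}g(x).
\]
\end{itemize}
Summing over $l$ proves \eqref{box}.

\emph{Step 2: the upper bound.}
Let $f\in B_b^+(D)$ and $\av f=1$. Use \eqref{box} with $h=1$, $g=\varphi/m_\varphi(o)$, and then with $h=Rf/m_{Rf}(o)$, $g=1$. By \eqref{low}, $m_{Rf}(o)\le C\av{Rf}\le C$. Hence
\begin{equation}\label{half}
P_{2t}1\le C\varphi,\qquad\int_{2t}^\infty P_sf\,ds=P_{2t}Rf\le C .
\end{equation}

We now improve the integrability in time of $w(s,x):=P_sf(x)$. Let $s_0:=\min\{1,t/(d+1)\}$. By \eqref{krylov}, the measure $P_s(x,dy)\,ds$ on $[0,s_0]\times D$ has a density $\mathsf p_x$ whose $L^{(d+1)/d}$ norm is at most $C$. For $s\ge s_0$,
\[
w(s,x)=\frac1{s_0}\int_D\int_0^{s_0}\mathsf p_x(s',y)\,w(s-s',y)\,ds'\,dy .
\]
For $0\le i\le d+1$ let $1/q_i:=1-i/(d+1)$, and let $W_i$ be the supremum over $x$ of the norm of $w(\cdot,x)$ in $L^{q_i}([2t+is_0,\infty))$. The inequalities of Minkowski and Young give
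\[
W_{i+1}\le\frac{W_i}{s_0}\,\sup_x\int_D\|\mathsf p_x(\cdot,y)\|_{L^{(d+1)/d}}\,dy\le CW_i .
\]
For $i=d$ this is H\"older's inequality, and the bound holds at every $s\ge3t$. Since $W_0\le C$ by \eqref{half}, we get $P_{3t}f\le C$, and then $P_{5t}f\le C\varphi$. With $t_1:=5t$, \eqref{eig} gives a constant $C_3\ge1$ such that
\begin{equation}\label{upper}
e^{\lambda s}P_sf\le C_3\,\varphi\av f,\quad s\ge t_1,\ f\in B_b^+(D).
\end{equation}

\emph{Step 3: the lower bound.}
Let $\pi(dx):=\varphi\hat\varphi\,dx$, a probability measure. By \eqref{abp}, and \eqref{up} for $u=1$,
\begin{equation}\label{piF}
\pi(F)\le\av{1_F}=\lambda\av{R1_F}\le C|F|^{1/(d+1)} .
\end{equation}
Fix $\eta$ so that $\pi(D\setminus D_\eta)\le1/(4C_3)$. Again let $\av f=1$, and put $v_s:=e^{\lambda s}P_sf/\varphi$. For $s\ge t_1$ we have $\int v_s\,d\pi=1$ and $v_s\le C_3$, so $\pi(v_s\ge1/2)\ge1/(2C_3)$. Also $\varphi\ge c$ on $D_\eta$. By \eqref{piF}, for each $s\in[t_1,2t_1]$ we have $P_sf\ge c$ on a subset of $D_\eta$ of Lebesgue measure at least $c$.

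Let $r:=\min\{\eta/3,\sqrt{t_1}/2\}$. Cover $D_\eta$ by a bounded number of balls $B(z,r/2)$ with $z\in D_\eta$. For one of them the set
\[
F:=\big\{(s,y)\in[r^2/2,r^2]\times B(z,r/2):\ P_{t_1+r^2-s}f(y)\ge c\big\}
\]
has measure at least $c$. Write $P_{t_1+r^2}f=r^{-2}\int_0^{r^2}P_sP_{t_1+r^2-s}f\,ds$. Lemma \ref{lem:occ} then gives $P_{t_1+r^2}f\ge c$ on $B(z,r/2)$.

Every point of $D_\eta$ can be joined to $z$ by a polygonal line that has a bounded number of segments and stays at distance at least $c$ from $\partial D$. Lemma \ref{lem:tube}, applied along these segments, yields $P_{2t_1}f\ge c\ge c\varphi$ on $D_\eta$. By \eqref{upper} and the choice of $\eta$,
\[
e^{\lambda t_1}P_{t_1}(\varphi1_{D_\eta})=\varphi-e^{\lambda t_1}P_{t_1}(\varphi1_{D\setminus D_\eta})\ge\tfrac34\varphi .
\]
Hence $P_{3t_1}f\ge c\varphi$. Since $3t_1=t_0$, this and \eqref{eig} give the first bound in \eqref{two}.

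\emph{Step 4: convergence.}
The Markov kernel $g\mapsto e^{\lambda t_0}\varphi^{-1}P_{t_0}(\varphi g)$ dominates $c\pi$. By Doeblin's argument it contracts oscillations by the factor $1-c$. It maps $v_s$ to $v_{s+t_0}$. As $\int v_s\,d\pi=1$ and $v_s\le C$ for $s\ge t_0$, we get $|v_s-1|\le Ce^{-cs}$. This completes the proof of part 3).

\emph{Step 5: the equivalences.}
Part 3) proves that (a) implies (b), and it proves the sufficiency in part 2). Step 4 uses only intrinsic ultracontractivity at one time. Applying its conclusion to $f$ and to $1$, we see that (b) implies (c).

Assume (c), and let $f\in B_b^+(D)$ be non-trivial. There are $a>0$ and $t>1$, depending on $f$ and the operator, such that $P_sf\ge aP_s1$ for $s\ge t-1$. Then
\begin{equation}\label{uce}
Rf\ge aP_t1\ge ae^{-\lambda t}\varphi .
\end{equation}
So every admissible operator has the Hopf property, and (S) holds by Theorem \ref{thm:hopf}.

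Next apply Lemma \ref{lem:barrier} to $f_0=k(o,\cdot)$, and consider the operator \eqref{AN} with $N=\mu N_0$. For it $\sigma=\tau_D$. Let $f$ be the indicator of $B(o,\delta(o)/2)$. By \eqref{superL}, $Rf\le Ce^{-k(o,\cdot)}\delta^{-\beta}$. By Lemma \ref{lem:tube}, $P_t1\ge e^{-Ct/\delta^2}$. Thus, if $Rf\ge aP_t1$ for some $a,t>0$, then
\[
\delta^2k(o,\cdot)\le Ct+\delta^2\log\big(Ca^{-1}\delta^{-\beta}\big),\qquad\text{and so}\quad\ft(D)\le Ct ,
\]
with $C$ independent of $a$ and $t$. By \eqref{uce}, (c) implies $\ft(D)<\infty$. If this operator is intrinsically ultracontractive, then for every $t>0$ we have $Rf\ge P_tRf\ge a'\varphi\ge aP_t1$ with some $a,a'>0$. Hence $\ft(D)=0$. This finishes the proof of parts 1) and 2).\qed

\subsection{Verification of Example \ref{ex:rooms}}\label{pf:ex}
Let $o$ be the center of the unit cube. In the cube, $k(o,x)\le C\log(1/\delta(x))$. In an appendix of generation $i$, $k(o,x)\le C(N_i+\log(1/\delta(x)))$. Since $N_ir_i^2=1/i$, we have $\ft(D)=0$ in both cases.

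In case (I), list the centers of the rooms generation by generation, passing within each grid from a node to a neighbouring one. The length of this sequence up to the end of generation $i$ is at most $CN_i$. A center of generation $i$ is at $k$-distance at least $cN_i$ from any other center, because of its corridor. So the sequence is a shortcut. Along it, $\sum\delta^2\ge c\sum_i1/i=\infty$.

In case (II), take any $K$-shortcut, and let the constants depend on $K$. By \eqref{count}, the terms with $k(o,x)\le2C\log(1/\delta(x))$ contribute a finite amount to $\sum\delta^2$. Every other term lies in an appendix of some generation $i$ and has $k(o,x)\le2CN_i$. For fixed $i$ these terms form a $K$-shortcut of length at most $CN_i$. Two appendices of generation $i$ are at $j$-distance at least $ci$, so at most $CN_i/i$ of them are visited.

The terms in a corridor contribute at most $CN_i(r_i/N_i)^2\le Cr_i^2$. In a room, the points with $\delta\ge2^{-q}r_i$ lie in a $k$-ball of radius $Cq$. By \eqref{count}, a room contributes at most $C\sum_{q\ge1}q4^{-q}r_i^2\le Cr_i^2$. Generation $i$ therefore contributes at most $CN_ir_i^2/i=C/i^2$. Hence (S) holds, and Theorem \ref{thm:iu} applies.\qed

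\end{document}
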